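\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\pref}{\succ}
\newcommand{\p}{\mathsf{P}}
\newcommand{\np}{\mathsf{NP}}
\newcommand{\fpt}{\mathsf{FPT}}
\newcommand{\wone}{\mathsf{W[1]}}
\newcommand{\wtwo}{\mathsf{W[2]}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\SI}{\textsc{Subelection Isomorphism}}
\newcommand{\CSI}{\textsc{Cand.-Subelection Isomorphism}}
\newcommand{\MC}{\textsc{MaxCover}}

\title{The Complexity of Subelection Isomorphism on Every Preference Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Faliszewski, Sornat and Szufa proved that \SI{} is $\wone$-hard with
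  respect to the size of the smaller election. We determine the
  complexity of this problem on every domain of smaller elections, that
  is, on every class closed under taking subelections and duplicating
  voters. For the size parameter, the problem is in $\fpt$ if all the
  elections in the domain with sufficiently many candidates are
  unanimous, and it is $\wone$-complete otherwise. For the number of
  candidates, it is in $\p$ if this number is bounded, and otherwise it
  is $\wtwo$-hard and equivalent to \MC. If voters cannot be deleted,
  then the boundary of tractability is given by treewidth.
\end{abstract}

\section{Introduction}

We ask which elections are hard to find inside other elections. In the
\SI{} problem of Faliszewski, Sornat and Szufa~\cite{FSS}, the task is
to turn a larger election into a copy of a smaller one by deleting
candidates and voters. Their main theorem says that this problem is
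$\np$-complete, and $\wone$-hard with respect to the size of the smaller
election. The smaller elections in their proof encode complete graphs
and have many different votes. Thus the theorem does not say what
happens if we look for something simpler, such as a single-peaked
election, or a group of like-minded voters together with one who
disagrees. It also does not place the problem in a parameterized class,
and the parameterized complexity of several variants is left open
in~\cite{FSS}. We address these questions for all \emph{domains} of
smaller elections at once, where a domain is a class closed under taking
subelections and duplicating voters. The larger election is always
arbitrary.

Our main result, Theorem~\ref{thm:size}, is a dichotomy for the size
parameter. If every election in the domain with sufficiently many
candidates is unanimous, then the problem is in $\fpt$. On every other
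domain it is $\wone$-complete. In particular, it is hard even when all
the voters but one cast the same vote, and the last one merely swaps the
top two candidates. The closest earlier results are those of Janeczko et
al.~\cite{JLLS}, who showed that finding a unanimous or an antagonistic
subelection is $\np$-complete, and gave $\mathsf{XP}$ algorithms for the
numbers of candidates and of voters in a unanimous one.

Next we take the number $k$ of candidates in the smaller election as the
only parameter. The problem turns out to be $\wtwo$-hard on every domain
where $k$ is unbounded. Moreover, it is equivalent to \MC, a problem
that is known to be $\wtwo$-hard and to belong to
$\mathsf{W[P]}$~\cite{BPS,SF}. Our reduction also determines the
exponent of the running time. For a larger election with $m$ candidates,
time $m^{o(k)}$ is excluded in~\cite{FSS} under the Exponential Time
Hypothesis, for which refutations have recently been announced
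(see~\cite{MIT}). We exclude time $m^{k-\varepsilon}$, under a
hypothesis on CNF formulas of unbounded width that these refutations
leave open.

Finally, we consider the variants where no voters are deleted. These are
closely related to pattern matching in permutations (see~\cite{LL} for
the link between the two areas). In our language, Guillemot and
Marx~\cite{GM} proved that the problem with a given voter matching is in
$\fpt$ for two voters and is $\wone$-hard for three. Ahal and
Rabinovich~\cite{AR} and Berendsohn et al.~\cite{BKM} gave algorithms
for permutation patterns whose incidence graphs have bounded treewidth.
Lower bounds in the opposite direction are known for classes of
permutations with additional structure~\cite{JK,JOP}. We show that, with
four or more matched voters, unbounded treewidth alone implies
$\wone$-hardness. This holds for every enumerable class, with no closure
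assumptions, and it yields dichotomies for all domains.

Table~\ref{tab:results} summarizes the classification. For classes that
are not closed under duplicating voters our results are not complete,
and we describe the remaining cases in Section~\ref{sec:conclusions}.

\begin{table}[t]
\centering\small
\begin{tabular}{l|l|c|c|c|c}
\toprule
 & & & nearly & bounded & all other\\
Problem & Parameter & bounded & unanimous & treewidth & domains\\
\midrule
Subelection Isom. [Thm.~\ref{thm:size}] & size & $\p$ & $\fpt$ & $\wone$-com. & $\wone$-com.\\
Subelection Isom. [Thm.~\ref{thm:cand}] & candidates & $\p$ & \MC & \MC & \MC\\
Cand.-Subelection Isom. [Cor.~\ref{cor:tw}] & size & $\p$ & $\fpt$ & $\fpt$ & $\wone$-com.\\
With voter matching [Cor.~\ref{cor:tw}] & either & $\p$ & $\p$ & $\p$ & $\wone$-com.\\
\bottomrule
\end{tabular}
\caption{\label{tab:results} Complexity by the type of the domain. Each
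column excludes the domains from the columns to its left. ``\MC'' means
equivalence with this problem and, hence, $\wtwo$-hardness.}
\end{table}

\section{Preliminaries}

Let $[t]=\{1,\dots,t\}$. For a statement $\psi$, the expression $[\psi]$
equals $1$ if $\psi$ holds and $0$ otherwise.

\paragraph{Elections.}
An election consists of a nonempty set of candidates and a nonempty list
of voters. Each voter $v$ casts a vote $\pref_v$, which is a linear order
of the candidates. The \emph{size} of an election is the product of its
numbers of candidates and voters. A \emph{subelection} is obtained by
deleting candidates and voters. Two voters \emph{agree} on a pair of
candidates if they rank this pair in the same way, and an election is
\emph{unanimous} if all its votes are equal. A set $S$ inside a vote
stands for its members in a fixed base order, and $\overleftarrow{S}$
stands for the reverse order.

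\paragraph{Subelection Isomorphism.}
The smaller election is denoted by $P$ and has $k$ candidates and $n$
voters. The larger one is denoted by $E$ and has $m\ge k$ candidates and
$N\ge n$ voters. An \emph{embedding} of $P$ in $E$ consists of
injections $\varphi$, on the candidates, and $\pi$, on the voters, such
that
\[
  a\pref_v b \iff \varphi(a)\pref_{\pi(v)}\varphi(b)
\]
for all candidates $a,b$ and all voters $v$ of $P$. \SI{} asks if there
is an embedding, and \CSI{} is the special case where $N=n$. In the
variant \emph{with voter matching}, $\pi$ is a part of the input. The
unmatched voters are then irrelevant, so the two problems coincide.

\paragraph{Computational Complexity.}
For parameterized complexity and treewidth we refer to the textbook of
Cygan et al.~\cite{book}. All our reductions are many-one. We use the
following problems, parameterized by $t$.
\begin{itemize}
\item \textsc{Multicolored Clique}: Given a graph whose vertices are
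  partitioned into independent sets $V_1,\dots,V_t$, decide if it has a
  clique of size $t$. This problem is $\wone$-complete~\cite{book}.
\item \textsc{Biclique}: Given a graph, decide if it has $K_{t,t}$ as a
  subgraph. Lin~\cite{Lin} proved that this problem is $\wone$-hard.
\item \textsc{Grid Tiling with $\le$}: Given nonempty sets
  $S_{i,j}\subseteq[R]\times[R]$ for $i,j\in[t]$, decide if there are
  pairs $s_{i,j}\in S_{i,j}$ whose first coordinates are nondecreasing
  in $i$ and whose second coordinates are nondecreasing in $j$. This
  problem is $\wone$-hard~\cite[Chapter~14]{book}.
\item \MC: Given a family of subsets of a universe $U$ and an integer
  $\tau$, decide if at most $t$ of the sets cover at least $\tau$
  elements. It contains \textsc{Set Cover}, so it is $\np$-hard and
  $\wtwo$-hard.
\end{itemize}
We also need the following form of the grid theorem of Robertson and
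Seymour~\cite{RS}: If $F$ is a planar graph of maximum degree three, then
every graph of sufficiently large treewidth has a subdivision of $F$ as
a subgraph.

\section{Restricted Variants of the Problem}

A problem \emph{on} a class of elections is the variant where $P$ is
promised to belong to this class.

\begin{definition}
  A class of elections is \emph{hereditary} if it is closed under
  isomorphism and under taking subelections. A \emph{domain} is a
  decidable hereditary class that is also closed under duplicating
  voters.
\end{definition}

The \emph{adjacency graph} $G_P$ has the candidates of $P$ as vertices,
and it joins two of them if they are consecutive in some vote. For two
voters, this is the incidence graph of a permutation~\cite{AR}.

\begin{definition}
  A class is \emph{bounded} if its members have a bounded number of
  candidates. It is \emph{nearly unanimous} if its non-unanimous members
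  have a bounded number of candidates. It has \emph{bounded treewidth}
  if the adjacency graphs of its members do.
\end{definition}

The adjacency graph of a unanimous election is a path, so each of these
three properties implies the next one.

\begin{example}
  Unanimous elections form a domain that is nearly unanimous but not
  bounded. Elections where each vote is either some ranking or its
  reverse form a domain of treewidth one that is not nearly unanimous.
  Single-peaked elections form a domain of unbounded treewidth, because
  every two candidates are consecutive in some vote that is
  single-peaked with respect to a given axis.
\end{example}

\section{Computational Complexity Analysis}

We first collect the upper bounds. Most of them are direct consequences
of known algorithms, so we defer their proofs to the appendix.

\begin{proposition}\label{prop:upper}
  The following statements hold.
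  \begin{enumerate}
  \item For each fixed $k$, \SI{} can be solved in time $m^kN^{O(1)}$.
  \item \SI{} is in $\wone$ with respect to the size of $P$. With voter
    matching, it is in $\wone$ with respect to $k$.
  \item If $P$ is unanimous or has at most two voters, then \SI{} is in
    $\fpt$ with respect to the size of $P$.
  \item On a class of bounded treewidth, the variant with voter matching
    is in $\p$, and \CSI{} is in $\fpt$ with respect to the size of $P$.
  \end{enumerate}
\end{proposition}

\subsection{Intractability with Respect to the Size}

\begin{theorem}\label{thm:size}
  Let $\calD$ be a domain. With respect to the size of the smaller
  election, \SI{} on $\calD$ is in $\fpt$ if $\calD$ is nearly
  unanimous, and it is $\wone$-complete otherwise.

  More generally, the problem is $\wone$-complete on every hereditary
  class that contains, for each $c$, a non-unanimous election with at
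  least $c$ candidates and at least $c$ voters.
\end{theorem}

The proof rests on five families of elections. Each of their members has
$M$ \emph{ordinary} voters, who cast the same vote, and one
\emph{dissenter}. Writing $Q$ for $c_1\pref\dots\pref c_\ell$, the first
three families are as follows:
\[
\begin{array}{l|l|l}
 & \text{ordinary voters} & \text{dissenter}\\ \hline
\text{reversal} & Q & \overleftarrow{Q}\\
\text{fall} & p\pref Q & Q\pref p\\
\text{swap} & p\pref q\pref Q & q\pref p\pref Q
\end{array}
\]
The other two are the \emph{mirror images} of the fall and of the swap,
obtained by reversing all the votes.

\begin{lemma}\label{lem:ramsey}
  A hereditary class as in the second part of Theorem~\ref{thm:size}
  contains one of the five families, for all values of $\ell$ and $M$.
\end{lemma}

\begin{proof}
  Fix $\ell$ and let $K=5\ell^2+2$. Take a non-unanimous member of the
  class with at least $K$ candidates and at least $\ell\cdot K!$ voters.
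  Restrict it to $K$ candidates, including a pair on which some two
  voters disagree. Now some vote $\sigma$ is cast by at least $\ell$
  voters, and some voter casts a vote $\sigma'\ne\sigma$. Let $p$ and
  $q$ be candidates on which $\sigma$ and $\sigma'$ disagree.

  By the Erd\H{o}s--Szekeres theorem, among the other $5\ell^2$
  candidates there are either $\ell$ that $\sigma$ and $\sigma'$ rank in
  opposite ways, or $5\ell$ that they rank identically. The former case
  gives a reversal. In the latter, the positions of $p$ and $q$ in the
  two votes cut the common ranking into at most five intervals. One of
  them contains a set $Q$ of $\ell$ candidates. In each of the two votes,
  each of $p$ and $q$ is either above all of $Q$ or below all of $Q$. If
  $p$ or $q$ changes its side between the votes, then we obtain a fall
  or its mirror image. Otherwise $p$ and $q$ are on the same side of
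  $Q$, because the votes disagree on them, and we obtain a swap or its
  mirror image.

  Thus for each $\ell$ the class has a member of some family with
  parameters $\ell$ and $M=\ell$. One family occurs for infinitely many
  $\ell$, and the claim follows by taking subelections.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
  The upper bounds follow from parts 1--3 of
  Proposition~\ref{prop:upper}. A domain that is not nearly unanimous
  satisfies the assumption of Lemma~\ref{lem:ramsey}, as we can
  duplicate voters. Reversing all the votes in both elections does not
  change the answer. So it suffices to show $\wone$-hardness for
  reversals, falls, and swaps.

  \paragraph{Reversals and falls.}
  We reduce from \textsc{Multicolored Clique} with $t\ge3$. We let $P$
  be the reversal or the fall with $\ell=2t$ and $M=\binom t2$. For each
  vertex $z$, election $E$ has two candidates, $z^1$ and $z^2$. If $e$
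  is an edge between $V_i$ and $V_j$, then we call a vertex
  \emph{compatible} with $e$ unless it belongs to
  $(V_i\cup V_j)\setminus e$.

  For each edge $e$ there is an \emph{edge voter}. To form its vote, we
  take $V_1\pref\dots\pref V_t$ and replace each vertex $z$ with
  $z^1\pref z^2$ if $z$ is compatible with $e$, and with $z^2\pref z^1$
  otherwise. There is also one special voter $u$.
  \begin{itemize}
  \item For the reversal, the vote of $u$ is $V_t\pref\dots\pref V_1$,
    with each $z$ replaced by $z^2\pref z^1$.
  \item For the fall, the vote of $u$ is
    $\overleftarrow{V_1}\pref\dots\pref\overleftarrow{V_t}$, with each
    $z$ replaced by $z^1\pref z^2$. We also add a candidate $p^*$, whom
    $u$ ranks last and all the edge voters rank first.
  \end{itemize}
  Given a clique, we obtain a copy of $P$ by keeping the candidates of
  its vertices, the voters of its edges, voter $u$, and (for the fall)
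  candidate $p^*$.

  Conversely, consider an embedding. Two edge voters can disagree only
  on pairs of the form $\{z^1,z^2\}$, and these pairs are disjoint. Yet,
  the dissenter disagrees with the ordinary voters on two intersecting
  pairs. At least one ordinary voter is mapped to an edge voter, so the
  dissenter is mapped to $u$, and all the ordinary voters are mapped to
  edge voters.

  These edge voters disagree with $u$ on every pair from $\varphi(Q)$ in
  the case of the reversal, and they agree with $u$ on every such pair
  in the case of the fall. In both cases, $\varphi(Q)$ cannot contain
  candidates of two different vertices from the same $V_i$, and it does
  not contain $p^*$. As $|Q|=2t$, there are vertices $z_i\in V_i$ such
  that $\varphi(Q)=\{z_i^1,z_i^2 : i\in[t]\}$. Further, each selected
  edge voter ranks $z_i^1\pref z_i^2$ for all $i$. So each of the
  $\binom t2$ selected edges is compatible with all of $z_1,\dots,z_t$
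  and, hence, joins two of them. These vertices form a clique.

  \paragraph{Swaps.}
  We reduce from \textsc{Biclique}, and we let $P$ be the swap with
  $\ell=4t$ and $M=t$. Let $L$ consist of four copies of each vertex,
  and let $L_y\subseteq L$ consist of the copies of the neighbors of
  vertex $y$. Election $E$ has candidates $L\cup\{p^*,q^*\}$, a special
  voter $u$, and a voter $u_y$ for each vertex $y$:
  \[
    u\colon q^*\pref p^*\pref L,
    \qquad\qquad
    u_y\colon \overleftarrow{L\setminus L_y}\pref p^*\pref q^*\pref L_y .
  \]
  Given a biclique with sides $X$ and $Y$, we obtain a copy of $P$ by
  keeping $p^*$, $q^*$, the copies of the vertices from $X$, voter $u$,
  and the voters $u_y$ for $y\in Y$.

  Conversely, consider an embedding and write $d_i=\varphi(c_i)$. All
  the $t+1$ selected voters rank $d_1\pref\dots\pref d_{4t}$, and at
  least $t$ of them have the form $u_y$. We claim that $d_4\in L_y$ for
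  each selected $u_y$. Suppose that this fails for some $y$. Then $d_1$
  and $d_2$ belong to $L\setminus L_y$, so $d_2$ precedes $d_1$ in the
  base order of $L$. Hence $u$ does not rank $d_1\pref d_2$, and a voter
  $u_{y'}$ does so only if $d_1\notin L_{y'}$. Thus every selected voter
  has the form $u_{y'}$ and ranks $d_1$ in the initial, reversed part of
  its vote. The same holds for $\varphi(p)$ and $\varphi(q)$, who are
  ranked above $d_1$. So all the selected voters agree on this pair,
  which contradicts the definition of $P$.

  By the claim, $d_4,\dots,d_{4t}$ belong to $L_y$ for at least $t$
  vertices $y$. These $4t-3$ candidates are copies of at least $t$
  different vertices, so the graph contains $K_{t,t}$.
\end{proof}

\subsection{Intractability with Respect to the Number of Candidates}

If the number of voters is not a part of the parameter, then even
unanimous elections are hard to find.

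\begin{theorem}\label{thm:cand}
  Let $\calD$ be a domain. If $\calD$ is bounded, then \SI{} on $\calD$
  is in $\p$. Otherwise, with respect to the number of candidates in the
  smaller election, it is equivalent to \MC{} under parameterized
  reductions. In particular, it is $\wtwo$-hard.
\end{theorem}

\begin{proof}
  The bounded case follows from Proposition~\ref{prop:upper}. The
  reduction to \MC{} works for all smaller elections, and we give it in
  the appendix. An unbounded domain contains all unanimous elections, so
  it remains to reduce \MC{} to the case of unanimous $P$.

  We start from a slightly more general problem. There are $k\ge2$
  nonempty families $D_1,\dots,D_k$ of subsets of $U$, and we ask if
  some sets $S_1\in D_1,\dots,S_k\in D_k$ cover at least $\tau$
  elements, where $1\le\tau\le|U|$. We obtain \MC{} by making all the
  families equal.

  The candidate set of $E$ is the disjoint union of the families. Let
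  $h=k|U|$. Similarly to Janeczko et al.~\cite{JLLS}, we use two large
  groups of voters to enforce one choice from each family. There are $h$
  voters with vote $D_1\pref\dots\pref D_k$, and $h$ voters with vote
  $\overleftarrow{D_1}\pref\dots\pref\overleftarrow{D_k}$. Further,
  there is a voter $(e,i)$ for each $e\in U$ and $i\in[k]$. A candidate
  $S\in D_j$ is \emph{bad} for this voter if $j<i$ and $e\in S$, or if
  $j=i$ and $e\notin S$. With $B_j$ denoting the set of bad candidates
  in $D_j$, the vote of $(e,i)$ is
  \[
    B_2\pref\dots\pref B_k\pref
    D_1\setminus B_1\pref\dots\pref D_k\setminus B_k\pref B_1 .
  \]
  We let $P$ be the unanimous election with $k$ candidates and $2h+\tau$
  voters.

  Since $E$ has $3h$ voters, every embedding uses voters from both large
  groups. These groups disagree on all the pairs within a family, so the
  embedding selects candidates $S_1\in D_1,\dots,S_k\in D_k$, ranked in
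  this order. Now fix any such selection. All the $2h$ voters from the
  large groups rank it as $S_1\pref\dots\pref S_k$, and so does voter
  $(e,i)$ if none of these candidates is bad for it. If some $S_j$ with
  $j\ge2$ is bad, then $(e,i)$ ranks it above $S_1$. If $S_1$ is bad,
  then $(e,i)$ ranks it below $S_2$. Thus $(e,i)$ agrees with the large
  groups exactly if $S_i$ is the first selected set that contains $e$.
  The number of agreeing voters is therefore
  $2h+|S_1\cup\dots\cup S_k|$, which completes the reduction.
\end{proof}

This reduction preserves $k$ exactly. Consider the hypothesis of Cygan
et al.~\cite{CDL} that there is no $\delta>0$ for which satisfiability
of CNF formulas with $r$ variables and $s$ clauses, of arbitrary width,
can be decided in time $2^{(1-\delta)r}s^{O(1)}$. As noted
in~\cite{MIT}, it remains open. The standard splitting argument of
P\u{a}tra\c{s}cu and Williams~\cite{PW} now shows that the exponent in
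part~1 of Proposition~\ref{prop:upper} is optimal.

\begin{proposition}
  Under the above hypothesis, there are no $k\ge2$ and $\varepsilon>0$
  such that \SI{} for unanimous smaller elections with $k$ candidates
  can be solved in time $m^{k-\varepsilon}N^{O(1)}$.
\end{proposition}

\begin{proof}
  We may assume that $\varepsilon\le1$. Split the variables into $k$
  groups of size at most $\lceil r/k\rceil$. Let $U$ be the set of
  clauses and let $\tau=s$. For each assignment to the $i$-th group,
  include in $D_i$ the set of clauses that it satisfies. The reduction
  gives $m\le k2^{\lceil r/k\rceil}$ and $N=3ks$. So such an algorithm
  would decide satisfiability in time $2^{(1-\varepsilon/k)r}s^{O(1)}$.
\end{proof}

\subsection{Intractability without Deleting Voters}

The reductions above draw their hardness from the choice of voters. Once
this choice disappears, the structure of the smaller election matters in
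a different way.

\begin{theorem}\label{thm:tw}
  Consider a recursively enumerable class of elections, each of which
  has either at least four voters, or three voters of whom two cast the
  same vote. If the class has bounded treewidth, then \SI{} with voter
  matching on this class is in $\p$. Otherwise it is $\wone$-complete,
  both with respect to the size of the smaller election and with respect
  to its number of candidates.
\end{theorem}

As in Grohe's theorem on homomorphism problems~\cite{Gro}, we use the
grid theorem to lay out a hard instance inside $G_P$. We then replace
the candidates of $P$ with sets of copies. The main difficulty is to
prevent an embedding from using two copies of one candidate. Guillemot
and Marx~\cite{GM} devote an additional order to this purpose. We cannot
do so, because the treewidth may depend on all the votes. Instead, we
use a fixed-point argument that reduces the difficulty to a local
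condition.

\begin{proof}
  The upper bounds are in Proposition~\ref{prop:upper}. For hardness, we
  reduce from \textsc{Grid Tiling with $\le$}. Matched voters of the two
  elections will have the same names. In a three-voter election, we
  declare one of the two voters with equal votes to be \emph{redundant}.

  \paragraph{The frame.}
  We form a planar digraph $F$. Around each point $(i,j)\in[t]^2$ we
  draw a small directed cycle with four vertices, which face the four
  directions of the grid. We add an arc, called a \emph{link}, from this
  cycle to each of the cycles around $(i+1,j)$ and $(i,j+1)$ that exist.
  A link joins the two vertices that face each other. A vertex of degree
  three is called a \emph{junction}. It is incident to two cycle arcs
  and one link.

  Next we form an undirected graph $F'$ by surrounding each junction $z$
  with two concentric hexagons, $x_0y_0x_1y_1x_2y_2$ and
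  $x'_0y'_0x'_1y'_1x'_2y'_2$. We add the edges $zx_i$ and $y_ix'_i$, and
  we move the three original edges from $z$ to $y'_0,y'_1,y'_2$,
  respecting their cyclic order. Graph $F'$ is planar and has maximum
  degree three. In each hexagon we can either keep all three indices or
  decrease all of them by one, modulo three. So for each $r\in\{0,1,2\}$
  there are three paths, disjoint except for $z$, that lead from the
  edges $zx_i$ to the vertices $y'_{i-r}$. In particular, any of the
  three edges at $z$ can be routed to the link.

  We enumerate the class until we find an election $P$ such that $G_P$
  contains a subdivision of $F'$. By the grid theorem this search ends,
  and its duration depends on $t$ only. We \emph{label} each edge of the
  subdivision with a non-redundant voter in whose vote its ends are
  consecutive. At each junction $z$, which is now a candidate, we select
  two of the three edges as follows.
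  \begin{enumerate}
  \item[(a)] If two edges have the same label, then we select them.
    (Three edges cannot have the same label.)
  \item[(b)] Otherwise $n\ge4$. We fix a voter $f$ who is not among the
    three labels, and a candidate $b$ next to $z$ in the vote of $f$. An
    edge $zx$ with label $v$ \emph{points to} $b$ if $v$ ranks $x$ and
    $b$ on the same side of $z$. We select two edges such that either
    both point to $b$ or neither does.
  \end{enumerate}
  We route the unselected edge to the link and discard the unused edges.
  The result is a labeled subdivision of $F$ in $G_P$, which we orient
  like $F$ and call the \emph{frame}. A voter is \emph{free} for
  candidate $a$ if it labels no arc of the frame at $a$. Every candidate
  has a free voter.

  \paragraph{The candidates.}
  The candidates of $E$ are \emph{copies} of those of $P$. A candidate
  on the subdivided cycle around $(i,j)$ has one copy for each
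  $s\in S_{i,j}$. An inner vertex of a subdivided link has one copy for
  each $x\in[R]$. Every other candidate has a single copy.

  Each copy of $a$ has a \emph{value} on each arc at $a$. On the cycle
  arcs, the value of copy $s$ is the position of $s$ in a fixed listing
  of $S_{i,j}$. On a link arc at a junction, it is the first coordinate
  of $s$ if the link goes in the direction of $i$, and the second one if
  it goes in the direction of $j$. Copy $x$ of an inner vertex of a link
  has value $x$ on both arcs.

  A \emph{selection} chooses one copy of each candidate. It is
  \emph{good} if, on every arc, the value at the tail is at most the
  value at the head. In a good selection the values are constant along
  each cycle, so each cycle chooses a single pair $s_{i,j}$, and the
  links enforce the required inequalities. Conversely, a tiling gives a
  good selection if we make the values constant along the inner vertices
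  of each link, equal to the value at its start. Thus a good selection
  exists if and only if we have a \emph{yes}-instance.

  \paragraph{The votes.}
  Fix a voter $v$. The \emph{blocks} of $v$ are the connected components
  of the graph formed by all the candidates of $P$ and the arcs with
  label $v$. They are intervals of the vote of $v$, and $\{a\}$ is a
  block exactly if $v$ is free for $a$. By rule~(a), if two arcs with
  the same label meet at $a$, then one enters $a$, the other leaves it,
  and each copy of $a$ has the same value on both. So every block with
  at least two candidates is a directed path, running either down or up
  the vote, and each copy of its members has a single value within it.

  To obtain the vote of $v$ in $E$, we replace each block with all the
  copies of its members. In a block with at least two candidates, we
  sort the copies so that the values increase in the direction of the
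  path. Ties between copies of different candidates are broken according
  to the vote of $v$ in $P$, and the remaining ties are broken
  arbitrarily. Thus the copies of the two ends of an arc with label $v$
  are ranked as in $P$ exactly if the value at the tail is at most the
  value at the head. Consequently, a selection is an embedding if and
  only if it is good.

  It remains to order the copies of each frame candidate $a$ in the
  votes that are free for $a$. We do it so that the following holds:
  \begin{quote}
    $(\ast)$ There is a voter $f$, free for $a$, such that for each
    candidate $b$ next to $a$ in the vote of $f$, no two distinct copies
    $\alpha,\beta$ of $a$ satisfy
    $\alpha\pref_v\beta\Leftrightarrow a\pref_v b$ for all voters $v$.
  \end{quote}
  We say that we \emph{oppose} a voter $f$ to a voter $v$ on a pair
  $\{a,b\}$ if we order the copies of $a$ as follows. If $f$ and $v$
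  agree on $\{a,b\}$ in $P$, then $f$ ranks the copies in the reverse of
  the order used by $v$, and otherwise $f$ ranks them as $v$ does. This
  rules out any $\alpha,\beta$ for this particular $b$. Given $f$, let
  $b^-$ and $b^+$ be the candidates next to $a$ in the vote of $f$, with
  $b^-=b^+$ if there is only one. There are three cases, and the orders
  that we do not mention are arbitrary.
  \begin{enumerate}
  \item If $n=3$, then let $f$ be the redundant voter. It ranks the
    copies in the reverse of the order used by the other voter with the
    same vote. This handles both $b^-$ and $b^+$.
  \item If $n\ge4$ and $a$ has two free voters, $f$ and $f'$, then let
    $v$ be a voter who is not free for $a$. We oppose $f$ to $v$ on
    $\{a,b^-\}$, and then we oppose $f'$ to $f$ on $\{a,b^+\}$.
  \item Otherwise $n=4$, candidate $a$ is a junction that falls under
    rule~(b), and its only free voter is the voter $f$ from that rule.
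    If some voter $v\ne f$ agrees with $f$ on both $\{a,b^-\}$ and
    $\{a,b^+\}$, or on neither of them, then opposing $f$ to $v$ handles
    both pairs.

    If there is no such voter, then each voter other than $f$ ranks
    $b^-$ and $b^+$ on the same side of $a$. So the conclusion of
    rule~(b) holds for both of them. Let $(x,a)$ and $(a,x')$ be the
    cycle arcs at $a$, with labels $v$ and $w$. Suppose that copies
    $\alpha,\beta$ violate $(\ast)$ for some $b\in\{b^-,b^+\}$. In the
    vote of $w$ the values increase from $a$ towards $x'$, so $ax'$
    points to $b$ exactly if $\beta$ has a larger cycle value than
    $\alpha$. In the vote of $v$ they increase from $x$ towards $a$, so
    $ax$ points to $b$ exactly if $\beta$ has a smaller cycle value. As
    the two values differ, exactly one of these edges points to $b$.
    This contradicts rule~(b).
  \end{enumerate}
  This completes the construction. Once $P$ is found, it takes
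  polynomial time, and $P$ depends on $t$ only.

  \paragraph{Every embedding is a selection.}
  Let $\varphi$ be an embedding that respects the voter matching, and
  let $g(a)$ be the candidate of whom $\varphi(a)$ is a copy. We need to
  show that $g$ is the identity. Let $Z$ be the set of candidates that
  lie on cycles of the map $g$. Note that $g$ permutes $Z$.

  Fix a voter $v$ and number its blocks from top to bottom. List $Z$ as
  $z_1\pref_v\dots\pref_v z_s$. The block numbers of $z_1,\dots,z_s$ are
  nondecreasing. So are those of $g(z_1),\dots,g(z_s)$, because
  $\varphi$ preserves the vote of $v$. The two sequences are
  rearrangements of each other, so they are equal. Hence, for each
  $z\in Z$, candidates $z$ and $g(z)$ share a block of every voter.
  Taking a voter who is free for $z$, we get $g(z)=z$.

  Suppose that some candidate is not in $Z$. By iterating $g$, we find
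  $x\notin Z$ such that $a=g(x)$ is in $Z$. Then $\varphi(a)$ and
  $\varphi(x)$ are two different copies of $a$, so $a$ is in the frame.
  Let $f$ be the voter from $(\ast)$, and let $b$ be the candidate next
  to $a$ in the vote of $f$, on the side of $x$. Either $b=x$, or $f$
  ranks $\varphi(b)$ between $\varphi(a)$ and $\varphi(x)$. The copies
  of $a$ are consecutive in the vote of $f$, so $\varphi(b)$ is a copy
  of $a$ as well. But then $\alpha=\varphi(a)$ and $\beta=\varphi(b)$
  violate $(\ast)$.

  Thus $g$ is the identity. Altogether, $P$ embeds in $E$ if and only if
  there is a good selection.
\end{proof}

Some condition on the number of voters is needed. Two-voter elections
have unbounded treewidth (see, e.g.,~\cite{JOP}), yet they are covered
by part~3 of Proposition~\ref{prop:upper}. On domains this issue
disappears, and we can also dispense with the matching.

\begin{corollary}\label{cor:tw}
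  Let $\calD$ be a domain. If $\calD$ has bounded treewidth, then \SI{}
  with voter matching on $\calD$ is in $\p$, and \CSI{} on $\calD$ is in
  $\fpt$ with respect to the size of the smaller election. Otherwise
  both problems are $\wone$-complete with respect to this size, and the
  former is also $\wone$-complete with respect to the number of
  candidates.
\end{corollary}

\begin{proof}
  The upper bounds are in Proposition~\ref{prop:upper}. Duplicating
  voters does not change the adjacency graph. So, for the variant with
  voter matching, we apply Theorem~\ref{thm:tw} to the members of
  $\calD$ with at least four voters.

  To remove the matching, take an instance where voters $v_1,\dots,v_n$
  of $P$ are matched to voters $u_1,\dots,u_n$ of $E$. Replace each of
  $v_i$ and $u_i$ with a group of $2^{i-1}$ identical voters. The new
  smaller election is in $\calD$ and has size less than $k2^n$. An
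  embedding for the original instance gives one for the new instance.

  Conversely, consider an embedding for the new instance, with candidate
  map $\varphi$. For a vote $\sigma$, let $I$ be the set of indices $i$
  such that $v_i$ casts $\sigma$, and let $J$ be the set of indices $i$
  such that $u_i$ ranks the image of $\varphi$ according to $\sigma$. No
  voter is deleted, so $\sum_{i\in I}2^{i-1}=\sum_{i\in J}2^{i-1}$, and
  thus $I=J$. Hence $\varphi$ works for the original matching.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

We have classified \SI{} on all domains, both for the size of the
smaller election and for its number of candidates. The $\wone$-hardness
discovered in~\cite{FSS} is present on every domain that is not nearly
unanimous. Without voter deletion, it is present exactly on the domains
of unbounded treewidth, unless $\fpt=\wone$.

We have not obtained a full classification for classes that are not
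closed under duplicating voters. For a hereditary class to which
Theorem~\ref{thm:size} does not apply, there is a constant $c$ such that
each non-unanimous member has fewer than $c$ candidates or fewer than
$c$ voters. If the members with between $3$ and $c$ voters have bounded
treewidth, then we can try all voter matchings for them, and
Proposition~\ref{prop:upper} gives an $\fpt$ algorithm for the size
parameter. We conjecture that the problem is $\wone$-hard in the
remaining case. With voter matching, the only elections that we do not
cover are those with exactly three, pairwise different votes. It would
also be interesting to classify \CSI{} with respect to the number of
candidates alone.

\appendix

\section{Missing Proofs}

Throughout the appendix we assume that $k\ge2$, since for $k=1$ the
answer is always positive.

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
  \emph{Part 1.} This is the brute-force algorithm of~\cite{FSS}. We
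  tabulate the positions of the candidates in all the votes. For each of
  the at most $m^k$ injections $\varphi$, we check that every vote of
  $P$ occurs in $E$, restricted to the image of $\varphi$, at least as
  many times as it occurs in $P$.

  \emph{Part 2.} We reduce to \textsc{Multicolored Clique}. There is a
  color for each triple $(v,a,b)$ with $a\pref_v b$ in $P$. Its vertices
  are the partial maps $v\mapsto u$, $a\mapsto x$, $b\mapsto y$ such that
  $x\pref_u y$ in $E$. Two vertices of different colors are adjacent if
  their union is a well-defined injective map. Multicolored cliques
  correspond exactly to embeddings. With voter matching, we use one
  color for each pair $\{a,b\}$ of candidates. Its vertices are the
  injections of this pair that are order-preserving for all the matched
  voters, and adjacency is defined as before.

  \emph{Part 3.} Let $P$ be unanimous. If $N>(n-1)k!$, then any $k$
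  candidates are ranked identically by some $n$ voters, and we accept.
  Otherwise we try all sets of $n$ voters. For each of them, as
  in~\cite{JLLS}, we look for a path with $k$ vertices in the acyclic
  digraph of the pairs that these voters rank unanimously. If $P$ has
  two voters, then we try all the at most $N^2$ voter matchings. Each of
  them gives an instance of permutation pattern matching, which can be
  solved in time $2^{O(k^2\log k)}m$~\cite{GM}.

  \emph{Part 4.} Following~\cite{AR,BKM}, we form a constraint
  satisfaction problem with a variable for each candidate of $P$,
  ranging over the candidates of $E$. For each edge $ab$ of $G_P$, we
  require that the images of $a$ and $b$ are distinct, and that every
  matched voter ranks them as its partner ranks $a$ and $b$. By
  transitivity, the solutions are exactly the embeddings. The constraint
  graph is $G_P$, so for bounded treewidth dynamic programming solves
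  this problem in polynomial time. For \CSI{} we try all the $n!$
  matchings.
\end{proof}

\begin{proof}[The reduction to \MC{} in Theorem~\ref{thm:cand}]
  Let the candidates of $P$ be $1,\dots,k$. For each of the $k!$
  possible votes $\sigma$, let $n_\sigma$ be the number of voters of $P$
  who cast it. We introduce $\kappa=\binom k2+k!$ variables. For $i<j$,
  variable $y_{ij}$ ranges over the injections from $\{i,j\}$ to the
  candidates of $E$. For each $\sigma$, variable $s_\sigma$ ranges over
  $\{n_\sigma,\dots,N\}$.

  A \emph{term} is a product of $\kappa$ functions with values in
  $\{0,1\}$, one function of each variable, where constant functions are
  allowed. A product of two terms is again a term. Each of the following
  quantities is a sum of terms:
  \begin{align*}
    N_\sigma &= \sum_{u}\prod_{i<j}
      \bigl[\,u \text{ ranks } y_{ij}(i),\,y_{ij}(j)
      \text{ as } \sigma \text{ ranks } i,\,j\,\bigr],\\
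    s_\sigma &= \sum_{r=1}^{N}[s_\sigma\ge r],\\
    \Delta &= \sum_{i,y,y',c}[y(i)=c]\cdot[y'(i)\ne c].
  \end{align*}
  Here $u$ ranges over the voters of $E$, $c$ ranges over its
  candidates, and $y,y'$ range over distinct pair variables that are
  both defined on $i$. We combine these quantities by squaring, which is
  a standard way of turning equalities into an optimization problem
  (cf.~\cite{CW}):
  \[
    \Phi=\Delta+\sum_\sigma (N_\sigma-s_\sigma)^2\ \ge\ 0 .
  \]
  We have $\Delta=0$ exactly if the $y_{ij}$ are restrictions of one
  injection $\varphi$. In this case $N_\sigma$ counts the voters of $E$
  who rank the image of $\varphi$ according to $\sigma$, and $\varphi$
  extends to an embedding exactly if $N_\sigma\ge n_\sigma$ for all
  $\sigma$. So $P$ embeds in $E$ if and only if $\Phi$ attains the
  value~$0$.

  After expanding the squares, $\Phi$ is a sum of terms with signs, and
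  their number is at most $m+N^2$ times a computable function of $k$.
  Let $b$ be the number of terms with the negative sign. To each of them
  we apply the identity
  \[
    -a_1\cdots a_\kappa=-1+\sum_{i=1}^{\kappa}a_1\cdots a_{i-1}(1-a_i).
  \]
  This gives $\Phi=\Psi-b$, where $\Psi$ is a sum of terms, possibly
  with repetitions.

  We now form the instance of \MC. The universe has one element for each
  summand of $\Psi$, and $b+1$ private elements for each variable. For
  each variable and each of its values there is one set. It contains the
  private elements of this variable and all the summands whose factor
  for this variable vanishes at this value. We ask if at most $\kappa$
  sets cover all but at most $b$ elements.

  Due to the private elements, a solution must contain exactly one set
  for each variable, so it describes an assignment. The uncovered
  elements are then exactly the summands equal to $1$, and their number
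  is $\Psi=\Phi+b$. It is at most $b$ if and only if $\Phi=0$.
\end{proof}

\end{document}
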